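\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\RPhi}{\mathsf{R}\Phi}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Evs}{\mathsf{Evs}}
\DeclareMathOperator{\NEvs}{\mathsf{NEvs}}
\DeclareMathOperator{\Per}{\mathsf{Per}}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\msupp}{SS}
\DeclareMathOperator{\supp}{supp}
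\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Microlocal vanishing cycles by way of a single covector]
{Microlocal vanishing cycles on Vogan varieties by way of a single covector,
with an example}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 32S30, 35A27}
\keywords{ABV-packets, Vogan varieties, perverse sheaves, vanishing cycles}

\begin{abstract}
ABV-packets for $p$-adic groups are defined by a functor that takes equivariant
perverse sheaves on a Vogan variety to local systems on conormal bundles.
In this article we give a short proof of the theorem of Cunningham, Fiori,
Moussaoui, Mracek and Xu on the basic properties of this functor, and of its
application to Arthur parameters. We fix one covector and use the fact that it
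is a linear function whose critical locus is a linear subspace. The argument
needs no stratified Morse theory, resolution of singularities, decomposition
theorem or Sebastiani--Thom isomorphism. It applies to every representation with
finitely many orbits and yields local systems on the whole regular part of each
conormal bundle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Adams, Barbasch and Vogan \cite{ABV} described packets of representations of
real groups by microlocal geometry, and Vogan \cite{Vogan} proposed a similar
description for $p$-adic groups. Cunningham, Fiori, Moussaoui, Mracek and Xu
\cite{CFMMX} made that proposal computable by means of vanishing cycles. Their
main theorem \cite[Section 7.10]{CFMMX} lists the properties of a functor
$\NEvs$, and its corollary attaches representations of the component group of an
Arthur parameter to the members of the corresponding ABV-packet. The original
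proof is long. Our purpose is to show that both results follow from linear
algebra, the Morse lemma and textbook properties of sheaves.

\subsection{Background}\label{ssec:background}

Let $H$ be a complex linear algebraic group, possibly disconnected, with Lie
algebra $\h$. Let $V$ be a finite-dimensional representation of $H$ with
finitely many orbits. The closed subvariety
\[
\Lambda=\{(v,\eta)\in V\times V^* \mid \eta(\h v)=0\}
\]
is the disjoint union of the conormal bundles $\Lambda_C=T^*_C(V)$ of the orbits
$C$. The \emph{regular part} $\Lambda_C^\reg$ consists of the points of
$\Lambda_C$ that lie in no closure $\overline{\Lambda_{C'}}$ with $C'\neq C$.
It lies in $C\times C^*$ for a unique orbit $C^*\subseteq V^*$, and the pairing
\[
f:V\times C^*\to\CC,\qquad f(v,\eta)=\eta(v),
\]
vanishes on it; see Lemma~\ref{lemma:duality}.

Write $\Per_H$ and $\Loc_H$ for the categories of $H$-equivariant perverse
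sheaves and local systems, $\one$ for the constant sheaf and $\RPhi$ for
vanishing cycles. Following \cite[Sections 7.3, 7.9, 7.10]{CFMMX}, for
$\cP\in\Per_H(V)$ set
\begin{gather*}
\Evs_C\cP=\RPhi_f(\cP\boxtimes\one_{C^*})[\dim C^*-\dim V-1]
\big\vert_{\Lambda_C^\reg},\\
\cT_C=\Evs_C\IC(C,\one),\qquad
\NEvs_C\cP=\mathcal{H}om(\cT_C,\Evs_C\cP).
\end{gather*}
The functor $\NEvs$ is the collection of the $\NEvs_C$.

These constructions are applied as follows. Let $G$ be a connected reductive
group over a $p$-adic field $F$, with Weil group $W_F$, dual group $\widehat G$
and L-group ${}^LG$. An infinitesimal parameter $\lambda:W_F\to{}^LG$ determines
\[
H_\lambda=Z_{\widehat G}(\lambda),\qquad
V_\lambda=\{v\in\widehat{\mathfrak g}\mid \Ad(\lambda(w))v=|w|\,v
\text{ for all } w\in W_F\},
\]
and $H_\lambda$ has finitely many orbits on $V_\lambda$
\cite[Proposition 4.5]{Vogan}. Put $d_w=\diag(|w|^{1/2},|w|^{-1/2})$. A
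Langlands parameter $\phi:W_F\times\SL_2(\CC)\to{}^LG$ with
$\phi(w,d_w)=\lambda(w)$ gives a point
$x_\phi=d\phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ of
$V_\lambda$, and the orbit $C_\phi$ of this point determines $\phi$ up to
conjugacy \cite[Section 4]{Vogan}, \cite[Section 2]{GR}. A representation $\rho$
of $A_\phi=\pi_0Z_{\widehat G}(\phi)$ gives an equivariant local system
$\cL_\rho$ on $C_\phi$; see Proposition~\ref{prop:components}. If $G$ is
quasisplit and $(\pi,\delta)$ is the representation of a pure rational form
labelled by $(\phi,\rho)$ under the local Langlands correspondence, one sets
$\cP(\pi,\delta)=\IC(C_\phi,\cL_\rho)$. The correspondence enters only through
this labelling.

An Arthur parameter is a homomorphism
$\psi:W_F\times\SL_2(\CC)\times\SL_2(\CC)\to{}^LG$ that is algebraic on the two
copies of $\SL_2(\CC)$ and restricts to a bounded parameter on $W_F$. Set
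$\phi_\psi(w,g)=\psi(w,g,d_w)$, $C_\psi=C_{\phi_\psi}$ and
$A_\psi=\pi_0Z_{\widehat G}(\psi)$. Let $p_\psi:A_\psi\to A_{\phi_\psi}$ be the
map induced by inclusion of centralizers.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $C\subseteq V$ be an orbit. Then $\Evs_C$ and $\NEvs_C$ are functors from
$\Per_H(V)$ to $\Loc_H(\Lambda_C^\reg)$, and $\cT_C$ has rank one. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Evs_C$ and $\NEvs_C$ are exact.
\item $\NEvs_C\cP=0$ unless $C\subseteq\supp\cP$.
\item For every $(x,\xi)\in\Lambda_C^\reg$, the complex $(\RPhi_\xi\cP)_x$ is
concentrated in a single degree, and
$\rank\NEvs_C\cP=\rank(\RPhi_\xi\cP)_x$.
\item For every $\cL\in\Loc_H(C)$,
\[
\NEvs_C\IC(C,\cL)\cong(\cL\boxtimes\one_{C^*})\vert_{\Lambda_C^\reg}.
\]
In particular, $\NEvs_C\IC(C,\cL)$ and $\Evs_C\IC(C,\cL)$ have the same rank as
$\cL$.
\end{enumerate}
\end{theorem}

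The theorem of \cite[Section 7.10]{CFMMX} is obtained by taking
$(H,V)=(H_\lambda,V_\lambda)$ and restricting to the dense open subset of
$\Lambda_C^\reg$ that is called generic there. Theorem~\ref{thm:main} shows that
every regular covector is generic. We also recover the application stated at the
start of \cite[Section 7]{CFMMX}.

\begin{corollary}\label{cor:main}
Let $\psi$ be an Arthur parameter and let $\lambda(w)=\psi(w,d_w,d_w)$. Then
$\psi$ determines a point $(x_\psi,\xi_\psi)\in\Lambda^\reg_{C_\psi}$ with open
dense orbit, and the stalk of $\NEvs_{C_\psi}$ at this point is an exact functor
\[
\NEvs_\psi:\Per_{H_\lambda}(V_\lambda)\to\Rep(A_\psi).
\]
For $\cP=\IC(C_\phi,\cL_\rho)$, and so for every $\cP(\pi,\delta)$ with
infinitesimal parameter $\lambda$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\NEvs_\psi\cP=0$ unless $C_\psi\subseteq\overline{C_\phi}$;
\item $\dim\NEvs_\psi\cP=\rank(\RPhi_{\xi_\psi}\cP)_{x_\psi}$;
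\item if $C_\phi=C_\psi$, so that we may take $\phi=\phi_\psi$, then
$\NEvs_\psi\cP\cong p_\psi^*\rho$.
\end{enumerate}
\end{corollary}

Here is the idea of the proof. Since $C^*$ is homogeneous, $f$ may be replaced
by a single linear function $\xi$ on $V$. The derivative of $\xi$ along the
vector field $v\mapsto Xv$, for $X\in\h$, is again a linear function. Hence the
critical points of $\xi$ on all the orbits together form a linear subspace $E$.
This subspace carries the vanishing cycles. Near a regular point it lies in $C$,
and it is the kernel of the Hessian of $\xi\vert_C$. The rank-one statement is
then the Morse lemma.

\subsection{Relation to other work}

The proof in \cite{CFMMX} works with $f$ over a trait. To find the rank of
$\cT_C$ it computes the vanishing cycles of $x^2$ and $x^2u$, bounds the rank of
a Hessian from above and from below, proves a formal Morse lemma and applies the
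Sebastiani--Thom isomorphism. Proposition~\ref{prop:rank} replaces these steps.
To locate the support it realizes each simple perverse sheaf inside the direct
image from a smooth proper cover; Proposition~\ref{prop:support} replaces this.
We also avoid the reduction to unramified hyperbolic parameters in
\cite[Section 5]{CFMMX}.

Several of our ingredients are taken from that work. It obtains the stalk formula
from the homogeneity of $C^*$, and it uses the inclusion $E\subseteq T_xC$ in its
lower bound for the Hessian. Proposition~\ref{prop:open} is a shortened form of
its argument with $\mathfrak{sl}_2\times\mathfrak{sl}_2$, whose model for real
groups is in \cite{ABV}.

The geometry is classical. The dual orbit is due to Pyasetskii \cite{Pya}. That a
general tangent hyperplane touches a variety along a linear space, with Hessian
nondegenerate in the normal directions, is a standard part of projective duality
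\cite[Expos\'e XVII]{SGA7}, \cite{Kleiman}. Local constancy on the regular part
goes back to Brylinski \cite{Bry} and can also be deduced from
\cite[Proposition 6.6.1]{KS}. We use neither source for it, and argue instead
with a Milnor ball, in the manner of \cite{Milnor,GM}. Equivariance alone would
not suffice, since $\Lambda_C$ need not contain an open orbit \cite{CFK}.

The analogous theorem for real groups \cite[Theorem 24.8]{ABV} rests on
stratified Morse theory \cite{GM}; see \cite{Sch} for the relation of that theory
to vanishing cycles. Recently Cunningham, Hazeltine, Liu, Lo, Ray and Xu
\cite{CHL}, with appendices by Sch\"urmann, have developed $\NEvs_C$ further, on
the equivariant derived category and over all of $\Lambda_C^\reg$. They show that
ABV-packets agree with the packets defined by microlocalization and, assuming a
twisted Kazhdan--Lusztig hypothesis, prove Vogan's conjecture for classical
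groups.

\subsection{Disclaimer}

What we offer is a proof; we claim no priority for the statements, including the
extension to all regular covectors. The further results of \cite{CHL} are not
treated here. Our account of that article is based on its introduction and
overview, and we have not compared our argument with its appendices.

\section{Overview}

Section~\ref{sec:conormal} contains the geometry and involves no sheaves. Its
first two parts are used for Theorem~\ref{thm:main} and its last two for
Corollary~\ref{cor:main}. In Section~\ref{sec:Ev} we list the general facts about
sheaves that we use, then treat stalks, support, rank and local constancy in
turn, and conclude the proofs. Section~\ref{sec:example} computes $\cT_C$ in a
case where it is not trivial.

\section{The conormal variety and Arthur parameters}\label{sec:conormal}

In this section we describe $\Lambda$ near a regular point and then show that
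Arthur parameters supply such points.

\subsection{Regular covectors and the dual orbit}

For $\xi\in V^*$ put
\[
E_\xi=\{v\in V\mid(v,\xi)\in\Lambda\}.
\]
Since $\xi(Xv)=-(X\xi)(v)$ for $X\in\h$, this is the annihilator of $\h\xi$. Thus
$\Lambda\cap(V\times B)$ is the conormal bundle of $B$, for every orbit
$B\subseteq V^*$.

\begin{lemma}\label{lemma:duality}
Let $C\subseteq V$ be an orbit.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\xi\in V^*$ vanishes on $E_\xi$.
\item $\Lambda_C^\reg$ is open in $\Lambda$ and dense in $\Lambda_C$. There is a
unique orbit $C^*\subseteq V^*$ such that $\Lambda_C^\reg$ is a dense open subset
of $\Lambda\cap(V\times C^*)$.
\item If $(x,\xi)\in\Lambda_C^\reg$, then $\dim E_\xi=\dim V-\dim C^*$ and a
neighbourhood of $x$ in $E_\xi$ lies in $C$. In particular
$E_\xi\subseteq T_xC=\h x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The scalars $\CC^\times$ permute the finitely many orbits, and $\CC^\times$
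has no nontrivial finite quotient. So each orbit is a cone, and $v\in\h v$ for
all $v$.

(b) The conormal bundle of an orbit in $V$ or $V^*$ is smooth of pure dimension
$n=\dim V$, and $H$ permutes its components transitively. The complement of
$\Lambda_C^\reg$ in $\Lambda$ is the union of the finitely many
$\overline{\Lambda_{C'}}$ with $C'\ne C$, and each of these meets $\Lambda_C$ in
dimension less than $n$. This gives the first claim, and shows that $H$ permutes
the connected components of $\Lambda_C^\reg$ transitively.

For an orbit $B\subseteq V^*$, the set $\Lambda_C^\reg\cap(V\times B)$ is open in
the conormal bundle of $B$. It is therefore empty or a submanifold of dimension
$n$ in the $n$-manifold $\Lambda_C^\reg$, hence open in $\Lambda_C^\reg$. These
$H$-stable open sets partition $\Lambda_C^\reg$, so exactly one is nonempty. It
is Zariski open and $H$-stable in the conormal bundle of the corresponding orbit
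$C^*$, hence dense there.

(c) The space $E_\xi$ is the annihilator of $T_\xi C^*$. For $v\in E_\xi$ near
$x$, the point $(v,\xi)$ lies in $\Lambda_C^\reg$ by (b), so $v\in C$.
\end{proof}

\subsection{Transversality}

The next lemma is needed only for local constancy.

\begin{lemma}\label{lemma:transversal}
Let $(x,\xi)\in\Lambda_C^\reg$ and write $V=E_\xi\oplus K$. There is an open
neighbourhood $W$ of $x$ in $V$ with the following property: if $v\in W$,
$c\in\CC$, $\beta\in K^\perp$ and $(v,c\xi+\beta)\in\Lambda$, then $\beta=0$.
\end{lemma}

\begin{proof}
Otherwise there are points $(v_i,c_i\xi+\beta_i)\in\Lambda$ with $v_i\to x$ and
$0\ne\beta_i\in K^\perp$. After rescaling and passing to a subsequence,
$(c_i,\beta_i)$ tends to some $(c,\beta)\neq(0,0)$. The covector $c\xi+\beta$
vanishes on $\h x\supseteq E_\xi$. So $\beta$ vanishes on $E_\xi$ as well as on
$K$, which gives $\beta=0$ and $c\ne0$.

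Now put $\eta_i=\xi+\beta_i/c_i$. The points $(v_i,\eta_i)\in\Lambda$ tend to
$(x,\xi)$, so $\eta_i\in C^*$ for large $i$, by Lemma~\ref{lemma:duality}(b). But
$T_\xi C^*=E_\xi^\perp$ meets $K^\perp$ only in $0$, so $\xi$ is isolated in
$C^*\cap(\xi+K^\perp)$. This contradicts $\eta_i\neq\xi$.
\end{proof}

\subsection{The covector of an Arthur parameter}\label{ssec:arthur}

Let $\psi$ be an Arthur parameter, let $\lambda(w)=\psi(w,d_w,d_w)$, and write
$H=H_\lambda$ and $V=V_\lambda$. Let $(x_1,h_1,y_1)$ and $(x_2,h_2,y_2)$ be the
images of the standard triple under the two copies of $\SL_2(\CC)$, with $x_i$
raising and $y_i$ lowering weights. Put $h=h_1+h_2$. Let $J$ be the centralizer
of $\psi(W_F)$ in $\widehat G$. It is reductive, and its Lie algebra $\jj$
contains both triples. Let $\jj_k$ be the $k$-eigenspace of $\ad h$ in $\jj$. We
claim that
\begin{equation}\label{eq:graded}
V=\jj_2,\qquad H=Z_J(h),\qquad \h=\jj_0.
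\end{equation}
Indeed, $\Ad\lambda(w)$ is the commuting product of $\Ad\psi(w,1,1)$ and
$|w|^{(\ad h)/2}$. The first factor generates a bounded group, so it is
semisimple with eigenvalues of modulus one. Taking $w$ to be a Frobenius element,
we see that the eigenspaces of $\ad h$ are obtained by grouping those of
$\Ad\lambda(w)$ according to the modulus of the eigenvalue. This gives $V=\jj_2$.
It also shows that $\Ad g$ commutes with $\ad h$ for $g\in H$. Then $g$ fixes
$h$, because $h\in[\widehat{\mathfrak g},\widehat{\mathfrak g}]$, and so $g$
commutes with $\psi(w,1,1)=\lambda(w)\psi(1,d_w,d_w)^{-1}$. The inclusion
$Z_J(h)\subseteq H$ is clear.

Identify $V^*$ with $\jj_{-2}$ by the Killing form of $[\jj,\jj]$. Invariance of
the form gives $\Lambda=\{(v,\eta)\mid[v,\eta]=0\}$. Set
\[
(x_\psi,\xi_\psi)=(x_1,y_2)\in\Lambda_{C_\psi}.
\]

\begin{proposition}\label{prop:open}
The orbit of $(x_\psi,\xi_\psi)$ is open and dense in $\Lambda_{C_\psi}$, and it
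lies in $\Lambda^\reg_{C_\psi}$.
\end{proposition}

\begin{proof}
Let $\mathfrak z$ be the centralizer of $x_1$ in $\jj$, and let
$\mathfrak z_{a,b}$ be its subspace of weight $a$ for $h_1$ and weight $b$ for
$h_2$. Only $a\geq0$ occurs. The Lie algebra of $Z_H(x_1)$ is
$\bigoplus_a\mathfrak z_{a,-a}$, and the fibre of $\Lambda_{C_\psi}$ over $x_1$
is $\bigoplus_a\mathfrak z_{a,-a-2}$. For fixed $a$, the sum
$\bigoplus_b\mathfrak z_{a,b}$ is a module for the second $\mathfrak{sl}_2$.
Since $-a\le0$, the operator $\ad y_2$ maps $\mathfrak z_{a,-a}$ onto
$\mathfrak z_{a,-a-2}$. So the $Z_H(x_1)$-orbit of $y_2$ is open in the fibre,
and dense because the fibre is a vector space. The $H$-orbit of $(x_1,y_2)$ is
therefore open and dense in $\Lambda_{C_\psi}$. It meets the $H$-stable dense set
$\Lambda^\reg_{C_\psi}$, so it lies in that set.
\end{proof}

\subsection{Component groups}

\begin{proposition}\label{prop:components}
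For every Langlands parameter $\phi$ and every Arthur parameter $\psi$ with
infinitesimal parameter $\lambda$, the inclusions
\[
Z_{\widehat G}(\phi)\subseteq Z_{H_\lambda}(x_\phi),\qquad
Z_{\widehat G}(\psi)\subseteq Z_{H_\lambda}(x_\psi,\xi_\psi)
\]
induce isomorphisms on component groups.
\end{proposition}

\begin{proof}
In the second case put $\phi=\phi_\psi$. In both cases let $(x_1,h_1,y_1)$ be the
triple of $\phi$, let $\gamma(t)=\phi(1,\diag(t,t^{-1}))\in H_\lambda$, and let
$S$ be the group on the right of the inclusion. Since $\gamma(t)$ scales $x_1$
and, in the second case, fixes $\xi_\psi$, it normalizes $S$.

In a faithful representation of $\widehat G$, the filtration by $h_1$-weights
$\geq k$ depends only on the nilpotent operator $x_1$ \cite[1.6.1]{Del}. It is
thus preserved by each $g\in S$, so $\gamma(t)g\gamma(t)^{-1}$ is polynomial in
$t$ and invertible at $t=0$. Letting $t$ go from $1$ to $0$ gives a deformation
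retraction of $S$ onto its subgroup $S^\gamma$ of elements that fix $h_1$.

It remains to identify $S^\gamma$. In an $\mathfrak{sl}_2$-triple, the semisimple
member and one nilpotent member determine the other \cite{Kostant}. So an element
of $H_\lambda$ that fixes $x_1$ and $h_1$ centralizes $\phi(\SL_2(\CC))$ as well
as $\lambda$, and hence centralizes $\phi$. In the second case an element of
$S^\gamma$ also lies in $J$ and fixes $h_2=h-h_1$, by \eqref{eq:graded}. As it
fixes $y_2$, it centralizes $\psi$. The reverse inclusions are clear, so
$S^\gamma$ is the group on the left in both cases.
\end{proof}

\section{Vanishing cycles along a covector}\label{sec:Ev}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.
Until Section~\ref{ssec:proof} we fix an orbit $C$, a point
$(x,\xi)\in\Lambda_C^\reg$ and a sheaf $\cP\in\Per_H(V)$, and we write
\[
E=E_\xi,\qquad m=\dim E=\dim V-\dim C^*,\qquad \Phi_g=\RPhi_g[-1].
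\]
With this notation,
$\Evs_C\cP=\Phi_f(\cP\boxtimes\one)[-m]\vert_{\Lambda_C^\reg}$.

\subsection{Background on sheaves}

We use the classical topology, with coefficients in
$\overline{\mathbb Q}_\ell$. The vanishing cycles of \cite{CFMMX} are
$\ell$-adic, and they agree with the classical ones by the comparison theorem
\cite[Expos\'e XIV, Th\'eor\`eme 2.8]{SGA7}; see also \cite[Section 6.1]{BBD}.
Everything we assert is a statement about stalks, about local constancy, or about
the invertibility of a natural morphism. Each of these may be checked in the
classical topology.

There $\Phi_g$ is defined for any bounded complex of sheaves and any continuous
function $g:Y\to\CC$ \cite[Expos\'e XIV]{SGA7}, \cite[Section 8.6]{KS}. We write
$\msupp$ for microsupport, and identify complex with real covectors by taking
real parts. We use the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:formal} The functor $\Phi_g$ is triangulated and local on $Y$. It
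commutes with pullback along submersions, and with direct image along maps that
are proper on the support. If $g$ is the first projection of $\CC\times N$, then
$\Phi_g$ kills complexes pulled back from $N$.
\item\label{S:perverse} For a regular function $g$ on a variety, $\Phi_g$
preserves perversity \cite[Corollary 10.3.13]{KS}.
\item\label{S:Morse} Let $g$ be holomorphic on a manifold. Suppose that $g$ and
$dg$ vanish along a submanifold $N$ of codimension $e$, and that the Hessian at
$y\in N$ has kernel $T_yN$. By the Morse lemma with parameters
\cite[Section 11.1]{AGV}, $g=z_1^2+\dots+z_e^2$ in suitable coordinates at $y$.
The Milnor fibre is then homotopy equivalent to $S^{e-1}$ (empty if $e=0$), so
$(\Phi_g\one)_y$ is one-dimensional and lies in degree $e$.
\item\label{S:pullback} A complex is locally a pullback along a submersion $\tau$
if and only if its microsupport consists of covectors pulled back by $\tau$
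\cite[Proposition 5.4.5]{KS}.
\item\label{S:proper} If a smooth map $\tau$ is proper on $\supp\cG$ and
$\zeta\in\msupp(R\tau_*\cG)$, then $\tau^*\zeta\in\msupp(\cG)$ at some point of
the fibre \cite[Proposition 5.4.4]{KS}.
\end{enumerate}
The last two facts serve only for local constancy.

\subsection{Stalks}

\begin{proposition}\label{prop:stalks}
There are a neighbourhood $U$ of $\xi$ in $C^*$ and a holomorphic automorphism
$\theta$ of $V\times U$ which fixes $V\times\{\xi\}$ pointwise, maps $E\times U$
onto $\Lambda\cap(V\times U)$, and satisfies
\[
\theta^*\Phi_f(\cP\boxtimes\one)\cong\Phi_\xi\cP\boxtimes\one_U.
\]
In particular, there is a $Z_H(x,\xi)$-equivariant isomorphism
$(\Evs_C\cP)_{(x,\xi)}\cong(\Phi_\xi\cP)_x[-m]$.
\end{proposition}

\begin{proof}
Choose a holomorphic map $\sigma:U\to H$ with $\sigma(\eta)\xi=\eta$ and
$\sigma(\xi)=1$, and set $\theta(v,\eta)=(\sigma(\eta)v,\eta)$. Then
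$\sigma(\eta)E=E_\eta$ and $f(\theta(v,\eta))=\xi(v)$. Equivariance gives
$\theta^*(\cP\boxtimes\one)\cong\cP\boxtimes\one$. Now apply \ref{S:formal} to the
projection $V\times U\to V$. On $V\times\{\xi\}$ the resulting isomorphism is the
natural restriction morphism, so it commutes with $Z_H(\xi)$.
\end{proof}

\subsection{Support}

\begin{lemma}\label{lemma:product}
Let $g$ be a smooth map from a neighbourhood of $v\in V$ to a real vector space
$T$, and suppose that $dg_v(\h v)=T$. Then there are smooth coordinates $(g,z)$
near $v$ in which $\cP$ is a pullback along $z$.
\end{lemma}

\begin{proof}
Choose a real subspace $\mathfrak a\subseteq\h$ which $X\mapsto dg_v(Xv)$ maps
isomorphically onto $T$, and let $N$ be the fibre of $g$ through $v$. The map
$(X,z)\mapsto\exp(X)z$ from $\mathfrak a\times N$ to $V$ is a diffeomorphism near
$(0,v)$. By equivariance it pulls $\cP$ back to $\one\boxtimes\cP\vert_N$. Since
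$\partial g/\partial X$ is invertible at $(0,v)$, we may replace the coordinate
$X$ by $g$.
\end{proof}

\begin{proposition}\label{prop:support}
The complex $\Phi_\xi\cP$ is a perverse sheaf supported on $E$, and
$\msupp(\cP)\subseteq\Lambda$.
\end{proposition}

\begin{proof}
If $(v,\eta)\notin\Lambda$, then $\eta(\h v)=\CC$, and Lemma~\ref{lemma:product}
applies with $g=\eta$. Hence $\Phi_\eta\cP$ vanishes near $v$ by \ref{S:formal},
and $(v,\eta)\notin\msupp(\cP)$ by \ref{S:pullback}. Perversity is
\ref{S:perverse}.
\end{proof}

\subsection{Rank on the orbit}

\begin{proposition}\label{prop:rank}
The stalk of $\cT_C$ at $(x,\xi)$ is one-dimensional and lies in degree $0$. For
every $\cL\in\Loc_H(C)$ there is an equivariant isomorphism
\[
\Evs_C\IC(C,\cL)\cong\cT_C\otimes(\cL\boxtimes\one)\vert_{\Lambda_C^\reg}.
\]
\end{proposition}

\begin{proof}
The orbit $C$ is closed in the open set $V\setminus(\overline C\setminus C)$, and
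there $\IC(C,\cL)$ is the direct image of $\cL[\dim C]$. By \ref{S:formal} we may
therefore compute vanishing cycles on $C$ in place of $V$.

By Lemma~\ref{lemma:duality}, near $x$ the space $E$ is a submanifold of $C$, of
codimension $e=\dim C-m$, along which $\xi\vert_C$ and its differential vanish.
The derivative of $\xi$ along the vector field $v\mapsto Xv$ is the linear
function $v\mapsto\xi(Xv)$. So the Hessian of $\xi\vert_C$ at $x$ is
\[
(w,Xx)\mapsto\xi(Xw),\qquad w\in T_xC,\ X\in\h.
\]
Its kernel is $\{w\in T_xC\mid\xi(\h w)=0\}=E$. By \ref{S:Morse},
$(\Phi_{\xi\vert_C}\one)_x$ is one-dimensional and lies in degree $e$. By
Proposition~\ref{prop:stalks}, the stalk of $\cT_C$ is its shift by
$[\dim C-m]=[e]$.

For the second claim let $g=f\vert_{C\times C^*}$. The natural morphism
\[
\Phi_g\one\otimes(\cL\boxtimes\one)\vert_{g^{-1}(0)}\to\Phi_g(\cL\boxtimes\one)
\]
is equivariant. It is an isomorphism because this is a local question and $\cL$
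is locally constant. Shift it by $[e]$ and restrict to $\Lambda_C^\reg$.
\end{proof}

\subsection{Local constancy}

\begin{proposition}\label{prop:constant}
On a neighbourhood of $x$ in $E$, the complex $(\Phi_\xi\cP)[-m]$ is a local
system in degree $0$.
\end{proposition}

\begin{proof}
A perverse sheaf on an $m$-dimensional complex manifold with locally constant
cohomology is a local system in degree $-m$. By Proposition~\ref{prop:support}
it is thus enough to show that $\Phi_\xi\cP$ has locally constant cohomology on
$E$ near $x$.

Take $K$ and $W$ as in Lemma~\ref{lemma:transversal}. Let $r:V\to E$ be the
projection along $K$, choose a Hermitian norm on $K$, and set
\[
\tau=(r,\xi):V\to E\times\CC,\qquad \nu(v)=\|v-r(v)\|^2.
\]
The covectors pulled back by $\tau$ are the $c\xi+\beta$ with $c\in\CC$ and
$\beta\in K^\perp=E^*$. If one of them kills $\h v$, with $v\in W\setminus E$,
then $\beta=0$ by the lemma, and $c=0$ because $v\notin E$. So $\tau$ is a
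submersion on every orbit at the points of $W\setminus E$.

We first choose a ball. The set $\tau^{-1}(x,0)\cap(W\setminus E)$ meets each of
the finitely many orbits in a manifold. By Sard's theorem there is a common
regular value $\epsilon>0$ of $\nu$ on these manifolds, so small that
$\{r=x,\ \nu\le\epsilon\}\subseteq W$. Then the condition
\begin{equation}\label{eq:boundary}
d(\tau,\nu)_v(\h v)=E\times\CC\times\mathbb R
\end{equation}
holds whenever $\tau(v)=(x,0)$ and $\nu(v)=\epsilon$. This condition is open in
$v$, and $\tau$ is proper on $\{\nu\le\epsilon\}$. So $(x,0)$ has an open
neighbourhood $\Omega$ such that
\[
Z=\tau^{-1}(\Omega)\cap\{\nu\le\epsilon\}
\]
lies in $W$ and \eqref{eq:boundary} holds at all points of $Z$ with
$\nu=\epsilon$. Let $\cG$ be the extension by zero of $\cP\vert_Z$ to
$\tau^{-1}(\Omega)$. There are two kinds of points in $Z$.
\begin{itemize}
\item Near a point with $\nu=\epsilon$, Lemma~\ref{lemma:product} gives
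coordinates $(\tau,\nu,z)$ in which $\cG$ is a pullback along $(\nu,z)$. There
$\Phi_\xi\cG=0$, and $\msupp(\cG)$ contains no nonzero covector pulled back by
$\tau$.
\item Near a point with $\nu<\epsilon$ we have $\cG=\cP$. There $\Phi_\xi\cG$ is
supported on $E$, and $c\xi+\beta\in\msupp(\cG)$ forces $\beta=0$, by
Proposition~\ref{prop:support} and Lemma~\ref{lemma:transversal}.
\end{itemize}
By \ref{S:proper}, every covector in $\msupp(R\tau_*\cG)$ has zero component in
$E^*$. By \ref{S:pullback}, $R\tau_*\cG$ is locally a pullback along the
projection $t:E\times\CC\to\CC$. Hence $\Phi_tR\tau_*\cG$ has locally constant
cohomology. On the other hand, $\Phi_\xi\cG$ is supported on $E$, where it agrees
with $\Phi_\xi\cP$, and $\tau$ identifies $E$ with $E\times\{0\}$. So near $x$ we
have, by \ref{S:formal},
\[
(\Phi_\xi\cP)\vert_E\cong R\tau_*\Phi_\xi\cG\cong\Phi_tR\tau_*\cG.\qedhere
\]
\end{proof}

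\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

By Propositions~\ref{prop:stalks} and \ref{prop:constant}, $\Evs_C\cP$ is a local
system in degree $0$ near every point of $\Lambda_C^\reg$. The action and the
projection $H\times V\times C^*\to V\times C^*$ are submersions with the same
composite with $f$. So by \ref{S:formal} the equivariant structure of $\cP$
induces one on $\Evs_C\cP$, functorially. By Proposition~\ref{prop:rank}, $\cT_C$
has rank one. Hence $\NEvs_C=\cT_C^\vee\otimes\Evs_C$ also takes values in
$\Loc_H(\Lambda_C^\reg)$.

(a) A short exact sequence of perverse sheaves gives a distinguished triangle.
The functor $\Evs_C$ takes it to a distinguished triangle of sheaves in degree
$0$, which is a short exact sequence. Tensoring with $\cT_C^\vee$ is exact.

(b) The support of $\cP$ is closed and $H$-stable. If it does not contain $C$,
then $\cP$ vanishes near $C$, and $\Phi_f$ is local.

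(c) This is the stalk formula of Proposition~\ref{prop:stalks}, since
$\Evs_C\cP$ lies in degree $0$ and $\cT_C$ has rank one.

(d) Tensor the isomorphism of Proposition~\ref{prop:rank} with $\cT_C^\vee$.
\qed

\begin{remark}
If one wants local systems only on some dense open subset of $\Lambda_C^\reg$,
then Lemma~\ref{lemma:transversal}, Proposition~\ref{prop:constant} and all
mention of microsupports may be omitted. Indeed,
Propositions~\ref{prop:stalks} and \ref{prop:support} show that
$(\Evs_C\cP)[\dim V]$ is perverse on the manifold $\Lambda_C^\reg$. So
$\Evs_C\cP$ is a local system on a dense open $H$-stable subset. One such subset
serves for all $\cP$, because $\Per_H(V)$ has finitely many simple objects.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:main}}

By Proposition~\ref{prop:open}, the point $(x_\psi,\xi_\psi)$ is regular and has
open dense orbit. The stalk at this point of an equivariant local system is a
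representation of $\pi_0Z_{H_\lambda}(x_\psi,\xi_\psi)$, and this group is
$A_\psi$ by Proposition~\ref{prop:components}. Exactness and parts (a) and (b)
now follow from Theorem~\ref{thm:main}(a), (b) and (c). By
Theorem~\ref{thm:main}(d), the representation in part (c) is the pullback of
$\rho$ along
\[
\pi_0Z_{H_\lambda}(x_\psi,\xi_\psi)\to\pi_0Z_{H_\lambda}(x_\psi).
\]
The isomorphisms of Proposition~\ref{prop:components} are induced by inclusions,
so this map is $p_\psi$.
\qed

\section{Example: a singular parameter for SO(5)}\label{sec:example}

Let $G$ be split $\mathrm{SO}(5)$, and let $\psi$ be trivial on $W_F$ and given by
the sum of the standard representations of the two copies of $\SL_2(\CC)$. Then
$H_\lambda=\mathrm{GL}_2(\CC)$ acts on $V_\lambda=\operatorname{Sym}^2\CC^2$. In a
suitable basis $u_1,u_2$ of $\CC^2$ we have $x_\psi=u_1^2$, the covector
$\xi_\psi$ is a multiple of the coefficient of $u_2^2$, and $A_\psi$ consists of
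the matrices $\diag(s_1,s_2)$ with $s_i=\pm1$.

Here $E=\CC u_1^2$. The points of $C_\psi$ near $x_\psi$ are $a(u_1+bu_2)^2$ with
$(a,b)$ near $(1,0)$, and on them $\xi_\psi$ is a multiple of $ab^2$. The Milnor
fibre has two contractible components. The element $\diag(s_1,s_2)$ sends $b$ to
$s_1s_2b$, so it exchanges them exactly when $s_1s_2=-1$. By
Proposition~\ref{prop:stalks}, $A_\psi$ acts on the stalk of $\cT_{C_\psi}$ by the
character $s_1s_2$. This agrees with the calculation in
\cite[Section 15]{CFMMX}.

\begin{thebibliography}{CFMMX}

\bibitem[ABV]{ABV} J.~Adams, D.~Barbasch and D.~Vogan,
\emph{The Langlands classification and irreducible characters for real reductive
groups}, Progr. Math. 104, Birkh\"auser, 1992.

\bibitem[AGV]{AGV} V.~Arnold, S.~Gusein-Zade and A.~Varchenko,
\emph{Singularities of differentiable maps, I}, Birkh\"auser, 1985.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne,
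\emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Bry]{Bry} J.-L.~Brylinski,
\emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz,
transformations de Fourier et sommes trigonom\'etriques},
Ast\'erisque 140--141 (1986), 3--134.

\bibitem[CFK]{CFK} C.~Cunningham, A.~Fiori and N.~Kitt,
\emph{Appearance of the Kashiwara--Saito singularity in the representation theory
of $p$-adic $\mathrm{GL}_{16}$}, arXiv:2103.04538.

\bibitem[CFMMX]{CFMMX} C.~Cunningham, A.~Fiori, A.~Moussaoui, J.~Mracek and
B.~Xu, \emph{Arthur packets for $p$-adic groups by way of microlocal vanishing
cycles of perverse sheaves, with examples}, Mem. Amer. Math. Soc. 276 (2022),
no.~1353; arXiv:1705.01885.

\bibitem[CHL+]{CHL} C.~Cunningham, A.~Hazeltine, B.~Liu, C.-H.~Lo, M.~Ray and
B.~Xu, with appendices by J.~Sch\"urmann, \emph{Geometrization of
Kottwitz--Shelstad transfer and Vogan's conjecture on local Arthur packets},
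arXiv:2611.03342.

\bibitem[Del]{Del} P.~Deligne, \emph{La conjecture de Weil, II},
Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory},
Springer, 1988.

\bibitem[GR]{GR} B.~Gross and M.~Reeder, \emph{Arithmetic invariants of discrete
Langlands parameters}, Duke Math. J. 154 (2010), 431--508.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds},
Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Kle]{Kleiman} S.~Kleiman, \emph{Tangency and duality}, Proceedings of
the 1984 Vancouver conference in algebraic geometry, CMS Conf. Proc. 6 (1986),
163--225.

\bibitem[Kos]{Kostant} B.~Kostant, \emph{The principal three-dimensional subgroup
and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959),
973--1032.

\bibitem[Mil]{Milnor} J.~Milnor, \emph{Singular points of complex hypersurfaces},
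Ann. of Math. Stud. 61, Princeton, 1968.

\bibitem[Pya]{Pya} V.~Pyasetskii, \emph{Linear Lie groups acting with finitely
many orbits}, Funct. Anal. Appl. 9 (1975), 351--353.

\bibitem[Sch]{Sch} J.~Sch\"urmann, \emph{Topology of singular spaces and
constructible sheaves}, Monografie Mat. 63, Birkh\"auser, 2003.

\bibitem[SGA7]{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie en
g\'eom\'etrie alg\'ebrique, II}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Vog]{Vogan} D.~Vogan, \emph{The local Langlands conjecture},
Contemp. Math. 145 (1993), 305--379.

\end{thebibliography}

\end{document}
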